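\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Relations and harmonics of multisymmetric polynomials]{Poisson structure, relations and harmonics of multisymmetric polynomials}
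\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use two derivations of Poisson origin to study the defining relations of the algebra of multisymmetric polynomials in $k$ sets of $n$ variables. For every $k\geq 3$ we prove that the highest degree of a minimal relation is at most $k(n+1)$ and is asymptotic to $kn$. Applying the same kind of derivations to coinvariants, we disprove the operator conjecture for multivariate diagonal harmonics.
\end{abstract}

\maketitle

\section{Introduction}

The invariant theory of the symmetric group begins with two facts. Symmetric polynomials in $n$ variables form a polynomial algebra, and every harmonic polynomial is a combination of derivatives of the Vandermonde determinant. Both fail when $S_n$ permutes several sets of variables at once, and it is an old problem to find what replaces them.

Let $\Gamma_{nk}$ be the algebra of $S_n$-invariant polynomials in $k$ sets of $n$ variables over $\CC$. It is the coordinate ring of the $n$-th symmetric power of $\CC^k$. By results of Domokos~\cite{Do} and Vaccarino~\cite{Va}, it is also the algebra of invariants of $k$ commuting $n\times n$ matrices. The power sums of degree at most $n$ form a minimal generating set. We write $\rho(n,k)$ for the highest degree in a minimal system of relations between them.

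The study of these relations goes back to Junker~\cite{Ju}, and modern presentations were given by Dalbec~\cite{Da} and Domokos~\cite{Do}. The general upper bounds on $\rho(n,k)$ known to us, from~\cite{Do} and from Derksen's work on syzygies~\cite{De}, are quadratic in~$n$. In the other direction, Domokos and Pusk\'as~\cite{DP} found a minimal relation of degree $2n$ when there are enough sets of variables, and showed that degree $2n$ suffices for $n=3$. This left open even the order of growth of $\rho(n,k)$.

For harmonic polynomials the expected answer was precise. Haiman conjectured~\cite{H1} and later proved~\cite{H2} that, for $k=2$, all of them arise from the Vandermonde determinant through derivatives and the polarization operators
\begin{equation}\label{pol}
\sum_{i=1}^n x_{ai}\Bigl(\frac{\partial}{\partial x_{bi}}\Bigr)^{r},\qquad r\geq 1.
\end{equation}
The same assertion for arbitrary $k$ is the multivariate \textit{operator conjecture}; see~\cite{BP,Bl}. Both spaces, the harmonics and the span generated by the Vandermonde determinant, are central to Bergeron's work~\cite{B1,B2}. A version with one commuting and one anticommuting set of variables was proved by Rhoades and Wilson~\cite{RW}.

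Our starting point is an idea of Eshmatov, Garc\'ia-Mart\'inez and Turdibaev~\cite{EGT}. The relations between invariants of two matrices form a Poisson ideal, so different degrees need not be treated separately. Brackets with one quadratic and one cubic trace carry information from each degree to the next. With these two brackets and a computer, they found all relations for two $4\times4$ matrices. On commuting pairs the two brackets are induced by vector fields on the plane, and such vector fields make sense in every dimension.

In this paper we use that idea to bound relations for all $n$ and $k$ at once. We prove that for every $k\geq3$
\[
\rho(n,k)\leq k(n+1)\qquad\text{and}\qquad \lim_{n\to\infty}\frac{\rho(n,k)}{n}=k.
\]
Thus the growth is linear, but degree $2n$ does not suffice, and there is no bound $Cn$ with $C$ independent of $k$. The main step turns the two brackets into the space and time derivatives of the inviscid Burgers equation. The result is stated in Subsection~\ref{outcome}.

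As an application of the same vector fields, whose adjoints include~\eqref{pol}, we show in Section~\ref{applications} that the operator conjecture is false. It fails for $n=232$ and $k=112$, and for all $n\geq336$ and $k\geq n/2$. If anticommuting variables are allowed, four sets of them are enough. None of our proofs depends on a computer.

Two questions remain. For $k=2$ we only place $\rho(n,2)$ between $(2-o(1))n$ and $3n+2$. We also do not decide the operator conjecture for $3\leq k\leq111$.

\section{Preliminaries}

Throughout Sections 2 and 3 we assume $n,k\geq2$. Let $B=\CC[x_1,\dots,x_k]$, let $\m$ be the ideal of the origin, and let $\widehat B$ and $\widehat\m$ be their completions. Then $\Gamma_{nk}=(B^{\otimes n})^{S_n}$, and each $u\in\m$ defines a power sum
\[
p_u=\sum_{i=1}^n u(x_{1i},\dots,x_{ki}).
\]

\begin{theorem}[\cite{We}]
The algebra $\Gamma_{nk}$ is minimally generated by the $p_u$, where $u$ runs over the monomials with $1\leq \deg u\leq n$.
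\end{theorem}

\subsection{Generators and defining relations}
Let $P=\Sym(\m)$ be the polynomial algebra on all power sums, regarded as symbols, and let $Q$ be the subalgebra generated by those of degree at most $n$. Denote by $I$ and $K$ the kernels of $P\to\Gamma_{nk}$ and $Q\to\Gamma_{nk}$. The space of minimal relations is $\Rel=K/Q_+K$, and $\rho(n,k)$ is its top degree. All these spaces are $\NN^k$-graded. We call the multidegree the \emph{weight}, so that the degree is the sum of the entries of the weight.

For each monomial $u$ of degree greater than $n$, choose a homogeneous $q_u\in Q_+^2$ with $p_u-q_u\in I$. These differences generate $P$ freely over $Q$, and together with $K$ they generate $I$. Since $K\subseteq Q_+^2$, it follows that
\begin{equation}\label{rel}
\Rel\cong (I\cap P_+^2)/P_+I .
\end{equation}

\subsection{The dual description}
Let $\F$ be the algebra of polynomials in the coefficients $z_a$ of a series $g=1+z$, where $z=\sum_{a\neq0}z_ax^a\in\widehat\m$. We give $z_a$ the weight $a$. The ordinary degree of a polynomial in the $z_a$ will be called its \emph{order}, and $\F_n$ is the space of polynomials of order at most $n$. For $u\in\widehat\m$ put
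\[
(\delta_uL)(g)=\frac{d}{ds}\Big|_{s=0}L(ge^{su}).
\]
This is the derivative of $L$ in the direction $u+uz$. Let $\Log\subset\F$ be the span of the coefficients of $\log g$, and let
\[
\LL=\{L\in\F\mid \delta_uL\in\F_n\text{ for all }u\in\m\}.
\]

\begin{lemma}\label{dual}
The dual of $\Rel$ is isomorphic, weight by weight, to $\LL/(\F_n+\Log)$.
\end{lemma}

\begin{proof}
The coefficients of $\log g$ generate $\F$ freely. Hence the rule $L(g)=\ell(\exp p_{\log g})$ identifies the functionals $\ell$ in the graded dual of $P$ with the elements $L$ of $\F$. The transpose of multiplication by $p_u$ is $\delta_u$, and $(P_+^2)^\perp=\CC+\Log$.

The image of $\exp p_{\log g}$ in the completion of $\Gamma_{nk}$ is $\prod_i g(x_{1i},\dots,x_{ki})$. Expand it in the monomials $z_{a_1}\cdots z_{a_r}$ with $r\leq n$. The coefficients are the orbit sums of monomials, which form a basis of $\Gamma_{nk}$. Therefore $I^\perp=\F_n$ and $(P_+I)^\perp=\LL$, and~\eqref{rel} gives the claim.
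\end{proof}

\subsection{Poisson structure and vector fields}\label{fields}
A vector field $\xi$ on $\CC^k$ vanishing at the origin acts on $\Gamma_{nk}$ by a derivation with $p_u\mapsto p_{\xi u}$. The same formula defines a derivation of $P$ preserving $I$ and $P_+$. Its transpose
\[
(\xi^*L)(g)=\frac{d}{ds}\Big|_{s=0}L(g+s\,\xi g)
\]
therefore preserves $\F_n$, $\Log$ and $\LL$. Write $x=x_1$, $y=x_2$, $w=(x_3,\dots,x_k)$ and set
\[
E=(y\partial_x)^*,\qquad F_1=(x\partial_y)^*,\qquad F_2=(x^2\partial_y)^* .
\]
These operators shift the first two entries of a weight by $(1,-1)$, $(-1,1)$ and $(-2,1)$, respectively. The commutator $[E,F_1]$ acts on weight $\mu$ by $\mu_1-\mu_2$, so each homogeneous component of $\LL$ is a finite-dimensional $\mathfrak{sl}_2$-module.

For a commuting pair $(X,Y)$, the fields $x\partial_y$ and $x^2\partial_y$ act as the Poisson brackets with $\frac12\Tr(X^2)$ and $\frac13\Tr(X^3)$. They play the role of the two brackets used in~\cite{EGT}.

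\section{Description of the approach}

\subsection{Overview}
By Lemma~\ref{dual}, a minimal relation is detected by a function of a power series $g$. We evaluate this function on the equation of a smooth hypersurface $x=\varphi(y,w)$. There $F_1$ and $F_2$ become commuting derivations $D_1$ and $D_2$, and $D_2$ turns out to be injective modulo the image of $D_1$ in the weights that concern us. On the other hand, repeated application of $F_2$ leads to negative $\mathfrak{sl}_2$-weights, where every vector lies in the image of $F_1$. Comparing these two facts gives the upper bound. The lower bound comes from explicit determinants, which we treat first.

\subsection{First non-trivial degree}
Regard elements of $\F$ as functions of $z$. We say that $L$ is \emph{unit-invariant} if $L(e^uz)=L(z)$ for all $u\in\widehat\m$. Such functions are relatives of the differentially homogeneous polynomials studied in~\cite{Et}.

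\begin{lemma}\label{criterion}
Let $L\neq0$ be unit-invariant, with all terms of order $n+1$ and of degree $m>n+1$. Then $\Gamma_{nk}$ has a minimal relation of degree $m$.
\end{lemma}

\begin{proof}
The derivative of $L$ in the direction $uz$ vanishes, so $\delta_uL$ has order at most $n$ and $L\in\LL$. A nonzero element of $\Log$ of degree $m$ has order exactly $m$, because $m$-th powers of linear forms span all forms of degree $m$. Hence $L\notin\F_n+\Log$.
\end{proof}

For example, when $n=k=2$ the polynomial
\[
z_{10}^2z_{02}-z_{10}z_{01}z_{11}+z_{01}^2z_{20}
\]
is unit-invariant of order $3$ and degree $4$. It detects the familiar relation $\Tr(XY)^2=\Tr(X^2)\Tr(Y^2)$ for traceless commuting $2\times2$ matrices.

\subsection{Higher degrees}
For $j\geq1$ put $N=\binom{j+k-1}{k}$ and $r=\binom{j+k-1}{k-1}$. There are $N$ monomials of degree less than $j$ and $r$ monomials of degree $j$, and $jr=kN$. Multiplication by $z$ is a linear map
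\[
B/\m^j\longrightarrow \m/\m^{j+1},
\]
whose matrix in the monomial bases has $N$ columns and $N+r-1$ rows. Given a set $\Omega$ of $r-1$ monomials of degrees between $1$ and $j$, let $L_\Omega(z)$ be the determinant left after deleting the rows indexed by $\Omega$.

Replacing $z$ by $e^uz$ multiplies the matrix on the right by a unipotent matrix. Thus $L_\Omega$ is unit-invariant. All its terms have order $N$ and degree
\begin{equation}\label{degree}
kN-\sum_{\omega\in\Omega}\deg\omega .
\end{equation}
If $z\notin\widehat\m^2$, the algebra $\widehat B/(z,\widehat\m^{j+1})$ has dimension $r$, and $L_\Omega(z)\neq0$ whenever $\Omega\cup\{1\}$ is a basis of it.

\begin{lemma}\label{lower}
For fixed $k\geq2$ we have $\liminf_{n\to\infty}\rho(n,k)/n\geq k$.
\end{lemma}

\begin{proof}
Fix $s\geq3$ and pairwise coprime integers $s_1,\dots,s_{k-1}\geq s$ with product $\sigma$. Consider the homomorphism $\widehat B\to\CC[[\tau_1,\dots,\tau_{k-1}]]$ given by
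\[
1+x_i\mapsto(1+\tau_i)^{s_i}\quad(i<k),\qquad 1+x_k\mapsto\prod_{i<k}(1+\tau_i).
\]
The images of $x_1,\dots,x_{k-1}$ are formal coordinates. So the map is onto, and its kernel is generated by one element $z\in\widehat\m\setminus\widehat\m^2$.

Let $b\in\NN^{k-1}$ with $|b|\leq j$, and choose $0\leq c<\sigma$ with $c\equiv b_i \pmod{s_i}$ for all $i$. Then $\prod_i(1+\tau_i)^{b_i+\sigma}$ is the image of
\[
(1+x_k)^c\prod_{i<k}(1+x_i)^{(b_i+\sigma-c)/s_i},
\]
a polynomial of degree at most $j/s+k\sigma$. Up to one common unit, these images form a basis of the polynomials in $\tau$ of degree at most $j$. Hence $\widehat B/(z,\widehat\m^{j+1})$ has a basis $\Omega\cup\{1\}$ of monomials of degree at most $j/s+k\sigma$. By~\eqref{degree}, the nonzero polynomial $L_\Omega$ has degree at least $kN(1-1/s-k\sigma/j)$.

Given $n$, take the largest $j$ with $N\leq n+1$. Then $j\to\infty$ and $N/n\to1$ as $n\to\infty$. The coefficient of $x$ in $z$ is unit-invariant. Multiplying $L_\Omega$ by its $(n+1-N)$-th power, we obtain a unit-invariant polynomial of order $n+1$ and degree at least $(k-k/s-o(1))n$. For large $n$ this exceeds $n+1$, so Lemma~\ref{criterion} applies. It remains to let $s$ grow.
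\end{proof}

\subsection{Restriction to hypersurfaces}
Let $\varphi=\sum\varphi_{ab}\,y^aw^b$, with $a\in\NN$ and $b\in\NN^{k-2}$, be a series with indeterminate coefficients. We abbreviate $\varphi_0=\varphi_{00}$ and $\varphi_1=\varphi_{10}$. Put
\[
\A^\circ=\CC[\varphi_{ab}],\qquad \A=\A^\circ[\varphi_0^{-1}],
\]
and give $\varphi_{ab}$ the weight $(-1,a,b)$. Evaluation at $g=(\varphi-x)/\varphi_0$ is a weight-preserving homomorphism $\res\colon\F\to\A$, and it maps $\F_n$ into $\varphi_0^{-n}\A^\circ$.

For $r=1,2$ define a derivation $D_r$ of $\A$, coefficient by coefficient, by
\[
D_r\varphi=\varphi^r\varphi_y .
\]
It shifts weights as $F_r$ does. The two derivations commute, since both $D_1D_2\varphi$ and $D_2D_1\varphi$ equal $(\varphi^3\varphi_y)_y$.

\begin{lemma}\label{intertwine}
Let $L\in\LL$ have weight $\mu$, and let $r\in\{1,2\}$ satisfy $\mu_1-r\geq n$. Then $\res(F_rL)=D_r\res L$.
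\end{lemma}

\begin{proof}
For $g=(\varphi-x)/\varphi_0$ a direct computation gives
\[
x^r\partial_yg-D_rg=ug,\qquad u=\varphi_0^{r-1}\varphi_1-\varphi_y\,\frac{x^r-\varphi^r}{x-\varphi}.
\]
The series $u$ has zero constant term and coefficients in $\A^\circ$. Therefore the difference $\res(F_rL)-D_r\res L$ is an $\A^\circ$-linear combination of elements $\res(\delta_\omega L)$, where $\omega\in\m$ is a monomial. Since $L\in\LL$, it lies in $\varphi_0^{-n}\A^\circ$.

Apart from $\varphi_0^{-n}$, whose weight is $(n,0,\dots,0)$, every monomial in $\varphi_0^{-n}\A^\circ$ has a weight with first entry less than $n$. The weight of our difference has first entry at least $n$ and second entry at least $1$. So the difference is zero.
\end{proof}

\begin{lemma}\label{start}
Let $L\in\LL\setminus\F_n$ have weight $\nu$ with $\nu_1\geq\nu_2$, and suppose $EL=0$. Then $\res L\notin D_1\A$.
\end{lemma}

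\begin{proof}
We first show that $\res L\neq0$. Write $L=L_0+\dots+L_M$, where all terms of $L_i$ have order $i$, $L_M\neq0$ and $M>n$. The part of order $M$ of $\delta_uL$ is the derivative of $L_M$ in the direction $uz$. It vanishes, so $L_M$ is unit-invariant. Choose $z$ with $L_M(z)\neq0$ and with nonzero coefficient of $x$. By the formal Weierstrass preparation theorem, $z=ce^u(\psi-x)$ for some $c\in\CC^*$, $u\in\widehat\m$ and $\psi\in\CC[[y,w]]$ with $\psi(0)=0$. Thus $L_M(\psi-x)\neq0$. It follows that the coefficient of $\varphi_0^{-M}$ in
\[
\res L=\sum_i\varphi_0^{-i}L_i(\varphi-\varphi_0-x)
\]
is nonzero.

Now let $G=\partial/\partial\varphi_1$. For $g=(\varphi-x)/\varphi_0$ we have $y\partial_xg=-Gg$, and so $G\res L=-\res(EL)=0$. Also $[G,D_1]\varphi=y\varphi_y+\varphi$, which means that $[G,D_1]$ acts on weight $\mu$ by $\mu_2-\mu_1$. Suppose that $\res L=D_1R$. We may assume that $R$ has weight $(\nu_1+1,\nu_2-1,\dots)$, and $R\neq0$. If $j$ is maximal with $G^jR\neq0$, then
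\[
0=G^{j+1}D_1R=\sum_{i=0}^j(\nu_2-\nu_1-2-2i)\,G^jR .
\]
All the coefficients are negative, which is a contradiction.
\end{proof}

\subsection{Conservation laws}
The series $v=\varphi(0,w)$ satisfies $D_2v=vD_1v$. This is the inviscid Burgers equation for a function with values in $\CC[[w]]$. In that language, the next lemma says that a homogeneous polynomial conserved density involving derivatives is trivial.

\begin{lemma}\label{burgers}
Let $R\in\A$ have weight $\mu$ with $\mu_2\geq1$ and $\mu_1+\mu_2\neq0$. If $D_2R\in D_1\A$, then $R\in D_1\A$.
\end{lemma}

\begin{proof}
\emph{New coordinates.} Put $v_{ab}=D_1^a\varphi_{0b}$, which has weight $(-1-a,a,b)$. Induction on $a$ shows that $v_{ab}-a!\,\varphi_0^a\varphi_{ab}$ is a polynomial in the $\varphi_{a'b'}$ with $|b'|<|b|$, or with $b'=b$ and $a'<a$. Write $v_0=v_{00}$ and $v_1=v_{10}$. Then $\A=\A_+[v_0^{\pm1}]$, where $\A_+$ is the polynomial algebra on the $v_{ab}$ other than $v_0$. We call the ordinary degree in the generators of $\A_+$ the \emph{length}. We have
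\[
D_1v_{ab}=v_{a+1,b},\qquad
D_2v_{ab}=\frac12\sum_{i=0}^{a+1}\ \sum_{b'+b''=b}\binom{a+1}{i}v_{ib'}\,v_{a+1-i,b''}.
\]

Let $\partial$ be the restriction of $D_1$ to $\A_+$. It preserves length. It kills no nonconstant polynomial $S$: if $v_{ab}$ occurs in $S$ with $a$ maximal, then $v_{a+1,b}$ occurs in $\partial S$. For $S\in\A_+$ we have
\begin{equation}\label{D1}
D_1(v_0^qS)=v_0^q\,\partial S+q\,v_0^{q-1}v_1S .
\end{equation}
The derivation $T=D_2-v_0D_1$ kills $v_0$, preserves $\A_+$ and raises length by one. Consider also the operators $\Theta=T-v_1$ and $Y=\partial/\partial v_1$. On $\A_+$ they satisfy
\begin{equation}\label{sl2}
\Theta\partial=\partial T,\qquad Y\partial=\partial Y,\qquad [Y,\Theta]=W-1,
\end{equation}
where $W$ is the derivation with $Wv_{ab}=(a+1)v_{ab}$. The first identity follows from $[D_1,D_2]=0$. The other two follow by evaluating the derivations $[Y,\partial]$ and $[Y,T]$ on generators. In particular, $\Theta$ and $Y$ preserve $\partial\A_+$.

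\emph{The shortest term.} Suppose that $R\notin D_1\A$. With $p=-\mu_1-\mu_2$, write
\[
R=\sum_{i\geq N}v_0^{p-i}R_i,\qquad R_i\in\A_+\text{ of length }i,\qquad R_N\neq0.
\]
Here $N\geq1$ because $\mu_2\geq1$, and lengths are bounded in weight $\mu$. Adding to $R$ an element of $D_1\A$ of weight $\mu$ does not affect our assumptions, so we may take $N$ as large as possible. Then $R_N\notin\partial\A_+$ by~\eqref{D1}.

By hypothesis, $\Theta R=D_2R-D_1(v_0R)$ equals $D_1R'$ for some homogeneous $R'$. The second entry of the weight of $R'$ is $\mu_2$, so $R'$ has no term of length zero. All terms of $\Theta R$ have length at least $N+1$. By~\eqref{D1} and the injectivity of $\partial$ in positive length, the same holds for $R'$. Comparing terms of length $N+1$, we obtain $\Theta R_N\in\partial\A_+$.

\emph{Conclusion.} Put $h=N+\mu_2-1\geq1$, so that $(W-1)R_N=hR_N$. Since $Y$ lowers the eigenvalue of $W$ by two, \eqref{sl2} gives
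\[
Y^j\Theta R_N=\Theta Y^jR_N+j(h-j+1)\,Y^{j-1}R_N .
\]
Thus, for $1\leq j\leq h$, if $Y^jR_N$ lies in $\partial\A_+$ then so does $Y^{j-1}R_N$. If $h\geq2$, then $Y^hR_N=0$, as its $W$-eigenvalue $1-h$ is negative. Hence $R_N\in\partial\A_+$, a contradiction.

If $h=1$, then $N=\mu_2=1$ and $R_N$ is a multiple of $v_{1b}$, where $b=(\mu_3,\dots,\mu_k)$. For $b\neq0$ we have $v_{1b}=\partial v_{0b}\in\partial\A_+$, which is excluded. For $b=0$ the element $R$ is a multiple of $v_0^{p-1}v_1=D_1(v_0^p)/p$, which is excluded as well.
\end{proof}

\subsection{Outcome}\label{outcome}
Combining the lemmas, we arrive at our first main result.

\begin{theorem}\label{main}
Let $k\geq3$. The relations between the minimal generators of $\Gamma_{nk}$ are generated in degrees at most $k(n+1)$, and
\[
\lim_{n\to\infty}\frac{\rho(n,k)}{n}=k .
\]
For $k=2$ we have $(2-o(1))n\leq\rho(n,2)\leq3n+2$.
\end{theorem}

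\begin{proof}
In view of Lemma~\ref{lower}, only the upper bounds need proof. Let $\nu$ be the lexicographically largest weight of degree $\rho(n,k)$ in $\LL/(\F_n+\Log)$. The set of weights is symmetric, so $\nu_1\geq\dots\geq\nu_k$. Also $\nu_2\geq1$, because the first $n$ power sums in one set of variables are algebraically independent. The operator $E$ kills this weight space of the quotient. By complete reducibility of $\mathfrak{sl}_2$-modules, there is $L\in\LL\setminus\F_n$ of weight $\nu$ with $EL=0$.

Put $j=\lfloor(\nu_1-\nu_2)/3\rfloor+1$ and suppose that $\nu_1-2j\geq n$. Lemma~\ref{intertwine} gives $\res(F_2^jL)=D_2^j\res L$. By Lemma~\ref{start} and $j$ applications of Lemma~\ref{burgers}, this element is not in $D_1\A$.

However, $F_2^jL$ has $\mathfrak{sl}_2$-weight $\nu_1-\nu_2-3j<0$. So $F_2^jL=F_1L'$ for some weight vector $L'\in\LL$, and Lemma~\ref{intertwine} gives $\res(F_2^jL)=D_1\res L'$. This contradiction shows that $\nu_1-2j\leq n-1$, whence
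\begin{equation}\label{ineq}
\nu_1+2\nu_2\leq3(n+1).
\end{equation}
In particular $\nu_2\leq n+1$. For $k\geq3$ we conclude that
\[
\rho(n,k)\leq(\nu_1+2\nu_2)+(k-3)\nu_2\leq k(n+1).
\]
For $k=2$, inequality~\eqref{ineq} and $\nu_2\geq1$ give $\nu_1+\nu_2\leq3n+2$.
\end{proof}

\section{Applications to diagonal harmonics}\label{applications}

We now let the vector fields of Subsection~\ref{fields} act on the whole polynomial ring, and we allow anticommuting variables. Let $\PP$ be the free supercommutative algebra on $k\geq1$ commuting sets $x_{ai}$ and $l\geq0$ anticommuting sets $\theta_{\alpha i}$, where $1\leq i\leq n$. We write $\zeta_{ai}$ for a variable of either kind. Equip $\PP$ with the positive definite Hermitian product for which monomials are orthogonal and multiplication by $\zeta_{ai}$ is adjoint to the left derivative $\partial/\partial\zeta_{ai}$.

Let $u$ run over the nonconstant monomials in $k$ commuting and $l$ anticommuting letters, and let $u_i\in\PP$ be the copy of $u$ with second index $i$. The space $H_n^{k,l}$ of \emph{harmonics} is the orthogonal complement of the ideal generated by the power sums $p_u=\sum_iu_i$. This ideal is preserved by the derivations
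\begin{equation}\label{der}
\xi_{u,a}=\sum_{i=1}^n u_i\,\frac{\partial}{\partial\zeta_{ai}} .
\end{equation}
Let $M_n^{k,l}$ be the smallest subspace that contains $\Delta=\prod_{i<j}(x_{1i}-x_{1j})$ and is closed under partial derivatives and the adjoints of all $\xi_{u,a}$. Then $M_n^{k,l}\subseteq H_n^{k,l}$. These adjoints include the operators~\eqref{pol}, so the operator conjecture implies $M_n^{k,0}=H_n^{k,0}$.

\subsection{Restriction to curves}
Curves now take the place of hypersurfaces, as the role of curvilinear schemes in~\cite{H2} suggests. Let $C_n$ be the quotient of $\CC[t_1,\dots,t_n]$ by the ideal generated by symmetric polynomials without constant term. Recall that $t_i^n=0$ in $C_n$ and that its top degree is $\binom n2$.

For a partition $\lambda$ of $n$, let $V_\lambda$ be the corresponding irreducible $S_n$-module and put
\[
\beta(\lambda)=\sum_{i<j}\lambda_i\lambda_j .
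\]
The module $V_\lambda$ occurs in $C_n$ only in degrees at most $\beta(\lambda)$. Indeed, it has a nonzero vector fixed by the Young subgroup $S_\lambda$, and $C_n^{S_\lambda}$ is the cohomology ring of a partial flag variety of dimension $\beta(\lambda)$.

By a \emph{block of size $d$} we mean either a $d\times d$ minor of the matrix $(x_{ai})$ or a product $\theta_{\alpha i_1}\cdots\theta_{\alpha i_d}$.

\begin{lemma}\label{curves}
Let $f\in\PP$ be a linear combination of products of blocks of sizes $d_1,\dots,d_q$, and put $\kappa=\sum_\alpha\binom{d_\alpha+1}{2}$. Suppose that $\kappa>\binom n2$, or that $f$ is $V_\lambda$-isotypic and $\kappa>\beta(\lambda)$. Then $f$ is orthogonal to $M_n^{k,l}$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the free supercommutative algebra on symbols $c_{ar}$, $1\leq r<n$, where $c_{ar}$ has the parity of $\zeta_{ai}$. Put $c_a(t)=\sum_rc_{ar}t^r$ and define an $S_n$-equivariant homomorphism
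\[
\pi\colon\PP\to\mathcal C\otimes C_n,\qquad \zeta_{ai}\mapsto c_a(t_i).
\]
Let $\tilde\xi$ be the derivation of $\mathcal C$ that sends $c_{ar}$ to the coefficient of $t^r$ in $u(c(t))$ and kills $c_{br}$ for $b\neq a$. Then $\pi\,\xi_{u,a}=\tilde\xi\,\pi$, as one checks on generators. So $\ker\pi$ is an ideal stable under all the derivations~\eqref{der}.

Let $f'\in\ker\pi$, and specialize $c_{11}$ to $1$ and the other $c_{ar}$ to $0$. We see that the part of $f'$ involving only $x_{11},\dots,x_{1n}$ vanishes in $C_n$. Since $\Delta$ is harmonic, $f'$ is orthogonal to $\Delta$. Thus $(\ker\pi)^\perp$ contains $\Delta$ and is closed under the operators defining $M_n^{k,l}$. Hence it contains $M_n^{k,l}$.

It remains to show that $\pi(f)=0$. Before we pass to $C_n$, the image of a block of size $d$ is alternating in $d$ of the variables $t_i$ and is divisible by each of them. All its terms therefore have $t$-degree at least $1+\dots+d$. So $\pi(f)$ lies in degrees at least $\kappa$, and under either hypothesis it vanishes.
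\end{proof}

\subsection{Construction of harmonics}\label{construction}
The construction below is that of a highest weight vector of a general linear Lie superalgebra, in the setting of Berele and Regev~\cite{BR}. We only need the Pieri rule.

Fix $1\leq s\leq q$, and let $\Lambda$ be the exterior algebra on the $\theta_{\alpha i}$ with $\alpha\leq q$. Up to sign, a monomial of $\Lambda$ is a sequence $(J_1,\dots,J_n)$ of subsets of $\{1,\dots,q\}$, where $J_i$ consists of those $\alpha$ for which $\theta_{\alpha i}$ occurs. We only use monomials in which every $J_i$ belongs to the family $\mathcal J$ of subsets of size at most $s$.

Order $\mathcal J$ by increasing value of $\sum_{\alpha\in J}2^\alpha$. The \emph{content} of a monomial is the sequence $(m_J)_{J\in\mathcal J}$, where $m_J$ is the number of indices $i$ with $J_i=J$. We compare contents lexicographically. Call $J$ even or odd according to its size, and let $\mathcal J$ have $c$ even and $c'$ odd members.

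Take a partition $\lambda$ of $n$ with exactly $c$ parts, all at least $c'$. If $J$ is preceded in $\mathcal J$ by $i$ even sets and $i'$ odd sets, put
\begin{equation}\label{content}
m_J=\begin{cases}\lambda_{i+1}-i'&\text{if $J$ is even},\\ c-i&\text{if $J$ is odd},\end{cases}
\qquad\text{and let}\qquad d_\alpha=\sum_{J\ni\alpha}m_J .
\end{equation}

\begin{lemma}\label{odd}
There is a nonzero $V_\lambda$-isotypic harmonic element $h\in\Lambda$ that is a $\GL_q$-highest weight vector of weight $(d_1,\dots,d_q)$.
\end{lemma}

\begin{proof}
The monomials of a given content span a module induced from a Young subgroup, with the trivial character on the factors indexed by even sets and the sign character on the others. By the Pieri rule, $V_\lambda$ occurs in it exactly when the diagram of $\lambda$ can be built by adding strips of the prescribed sizes in the order of $\mathcal J$. The strip is horizontal for an even set and vertical for an odd set.

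Suppose that the unused part of the diagram is a translate of a Young diagram, as it is at the start. The next horizontal strip must lie in its first row, and the next vertical strip must lie in its first column. Taking the whole row or column leaves another such translate. Doing so at every step produces~\eqref{content}, which is therefore the largest content in which $V_\lambda$ occurs.

Let $h\neq0$ be a $V_\lambda$-isotypic element of this content. Consider the operators
\[
\sum_i\frac{\partial}{\partial\theta_{\alpha_1i}}\cdots\frac{\partial}{\partial\theta_{\alpha_ri}}\quad(r\geq1),
\qquad\qquad
\sum_i\theta_{\alpha i}\frac{\partial}{\partial\theta_{\alpha' i}}\quad(\alpha<\alpha').
\]
They commute with $S_n$. Each of their terms replaces one $J_i$ by an earlier member of $\mathcal J$, and so increases the content. Hence they all kill $h$.
\end{proof}

Next we pass to commuting variables. The general principle behind this step is the supersymmetry of coinvariant rings~\cite{B3,Le}. We prove the case that we need.

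\begin{lemma}\label{even}
If $k\geq d_1$, then $H_n^{k,0}$ contains a nonzero $V_\lambda$-isotypic element that is a linear combination of products of blocks of sizes $d_1,\dots,d_q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{odd} we have $d_1\geq\dots\geq d_q$. For $S\subseteq\{1,\dots,n\}$, let $\theta_{\alpha S}$ be the ordered product of the $\theta_{\alpha i}$ with $i\in S$. On the component of $\Lambda$ of multidegree $(d_1,\dots,d_q)$ define a $\GL_n$-equivariant map
\[
\Phi(\theta_{1S_1}\cdots\theta_{qS_q})=\prod_{\alpha=1}^q\det(x_{ai})_{a\leq d_\alpha,\ i\in S_\alpha}.
\]
By skew Howe duality~\cite[Chapter~4]{Ho}, the $\GL_q$-highest weight vectors in this component form an irreducible $\GL_n$-module. It contains the monomial with $S_\alpha=\{1,\dots,d_\alpha\}$, whose image is nonzero. Hence $\Phi(h)\neq0$.

To see that $\Phi(h)$ is harmonic, apply $\sum_i\partial^r/\partial x_{a_1i}\cdots\partial x_{a_ri}$ and use the Leibniz rule. A determinant is linear in its column $i$, so the $r$ derivatives must fall on distinct factors $\alpha_1,\dots,\alpha_r$. Differentiating the factor $\alpha$ by $x_{ai}$ gives zero if $a>d_\alpha$. Otherwise it amounts to applying $\partial/\partial\theta_{\alpha i}$ and deleting row $a$, up to a sign that depends neither on $i$ nor on the sets $S_1,\dots,S_q$. Thus the contribution of $(\alpha_1,\dots,\alpha_r)$ is the image under a linear map of
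\[
\sum_i\frac{\partial}{\partial\theta_{\alpha_1i}}\cdots\frac{\partial}{\partial\theta_{\alpha_ri}}\,h=0 .\qedhere
\]
\end{proof}

\begin{theorem}\label{operator}
The operator conjecture is false. More precisely, $M_n^{k,l}\neq H_n^{k,l}$ in each of the following cases:
\begin{enumerate}
\item $l=0$, $n=232$ and $k\geq112$;
\item $l=0$, $n\geq336$ and $k\geq n/2$;
\item $l\geq4$, $k\geq1$, and either $n=232$ or $n\geq336$;
\item $l=0$ and $k\geq\varepsilon n$, for any fixed $\varepsilon>0$ and all sufficiently large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the numbers~\eqref{content} satisfy
\begin{equation}\label{test}
\kappa=\sum_{\alpha=1}^q\binom{d_\alpha+1}{2}>\beta(\lambda).
\end{equation}
By Lemma~\ref{curves}, the nonzero harmonics of Lemmas~\ref{odd} and~\ref{even} are then orthogonal to $M_n^{k,l}$. So $M_n^{k,l}\neq H_n^{k,l}$ when $l\geq q$, and also when $l=0$ and $k\geq d_1$.

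Take $q=s=4$, so that $c=c'=8$. If $\lambda$ has eight parts equal to $m\geq8$, the table in Appendix~\ref{table} gives
\[
(d_1,d_2,d_3,d_4)=(4m-4,\ 4m-4,\ 4m-8,\ 4m-16).
\]
Then $\kappa=32m^2-120m+160$ and $\beta(\lambda)=28m^2$. For $m=29$ we get $n=232$, $d_1=112$ and $\kappa=23592>23548=\beta(\lambda)$.

For $n\geq336$, put $m=\lfloor n/8\rfloor\geq42$ and let all parts of $\lambda$ be $m$ or $m+1$. The $d_\alpha$ are nondecreasing in the parts of $\lambda$. Hence $d_1\leq4m\leq n/2$ and $\kappa\geq32m^2-120m+160$, while $\beta(\lambda)\leq\frac7{16}(8m+7)^2$. Therefore
\[
\kappa-\beta(\lambda)>4m^2-169m+138>0 .
\]
This proves (1), (2) and (3).

For (4), fix an integer $r\geq2$ with $1/r<\varepsilon$, and take $s=4r$ and $q=4r^2$. Let the parts of $\lambda$ differ by at most one. By~\eqref{content} we have $d_\alpha=\gamma n+O(1)$, where $q\gamma$ is the average size of an even member of $\mathcal J$. The numbers $\binom qi$ increase for $i\leq s$, so this average lies between $s/2$ and $s$. Hence $\gamma\leq1/r$ and $q\gamma^2\geq1$. For large $n$ we obtain $d_1<\varepsilon n$ and $\kappa\geq n^2/2-O(n)$, whereas $\beta(\lambda)\leq(1-1/c)\,n^2/2$. So~\eqref{test} holds.
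\end{proof}

With five or more anticommuting sets, the operators miss almost all harmonics in those variables.

\begin{corollary}
Let $l\geq5$, and let $\Lambda\subset\PP$ be the subalgebra generated by the anticommuting variables. Then
\[
\frac{\dim(M_n^{k,l}\cap\Lambda)}{\dim(H_n^{k,l}\cap\Lambda)}\leq(n+1)^{2^l}\,e^{-n(\sqrt l-2)^2/2}.
\]
\end{corollary}

\begin{proof}
The space $H_n^{k,l}\cap\Lambda$ generates $\Lambda$ as a module over $\Lambda^{S_n}$. Each content contributes at most one invariant, so $\dim\Lambda^{S_n}\leq(n+1)^{2^l}$. The denominator is therefore at least $2^{ln}(n+1)^{-2^l}$.

A monomial of $\Lambda$ of degree $d>n\sqrt l$ is a product of $l$ blocks with $\kappa\geq d^2/(2l)>\binom n2$. By Lemma~\ref{curves}, the numerator is at most the number of monomials of degree at most $n\sqrt l$. Hoeffding's inequality bounds this number by $2^{ln}e^{-n(\sqrt l-2)^2/2}$.
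\end{proof}

\appendix
\section{The content for four sets}\label{table}

The table lists the numbers~\eqref{content} for $q=s=4$ and $\lambda=(m^8)$, in the order of $\mathcal J$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccccccc}
\toprule
$J$ & $\emptyset$ & $1$ & $2$ & $12$ & $3$ & $13$ & $23$ & $123$\\
$m_J$ & $m$ & $7$ & $7$ & $m-2$ & $6$ & $m-3$ & $m-3$ & $4$\\
\midrule
$J$ & $4$ & $14$ & $24$ & $124$ & $34$ & $134$ & $234$ & $1234$\\
$m_J$ & $4$ & $m-5$ & $m-5$ & $2$ & $m-6$ & $1$ & $1$ & $m-8$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
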